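\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}

\title{Periods of spectral curves and integrability of\\ modulation equations for symmetry solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suleimanov and Shavlukov integrated the Kudashev equation in Gauss hypergeometric functions. They conjectured that the ordinary differential equations describing the asymptotics of other symmetry solutions of integrable evolution equations are also integrable. Garifullin recently settled one further case. We prove the conjecture for isomonodromic reductions with rational Lax matrices of any size, under a normalization and a non-degeneracy condition. Along the lines of constant phase, the slow variables of a formal solution obey a rational system, and the periods of the spectral curve form a complete set of its first integrals. For the Korteweg--de Vries equation we write the system and its integrals explicitly for symmetries of every order, and we determine when Gauss functions suffice. They do for the whole first Painlev\'e hierarchy. For Garifullin's systems and their higher analogues, no non-constant first integral can be built, even implicitly, from algebraic functions and solutions of linear ordinary differential equations with polynomial coefficients.
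\end{abstract}

\section{Kudashev equation and its relatives}

A limit of an integrable equation is expected to be integrable, although the word may change its meaning on the way. The Hopf and Whitham equations are familiar instances. Both come, as $\varepsilon\to0$, from the Korteweg--de Vries (KdV) equation
\begin{equation}\label{kdv}
u_t+uu_x+\varepsilon^2u_{xxx}=0.
\end{equation}
Less familiar instances are supplied by solutions that are stationary under a non-autonomous symmetry. Put
\[
\mathcal K=\varepsilon^4u_{xxxx}+\tfrac53\varepsilon^2uu_{xx}+\tfrac56\varepsilon^2u_x^2+\tfrac5{18}u^3 .
\]
The special solution of A.V.~Gurevich and L.P.~Pitaevsky \cite{GP} satisfies, besides (\ref{kdv}) with $\varepsilon=1$, the ordinary differential equation (ODE)
\begin{equation}\label{pi2}
\mathcal K+\tfrac5{18}(x-tu)=0.
\end{equation}
V.R.~Kudashev looked for joint formal solutions $u=t^{1/2}(v_0(z,\Phi)+\dots)$, where $z=xt^{-3/2}$ and $\Phi=t^{7/4}f(z)+f_0(z)$. He found (see \cite{GST}) that $A=7f/(4f_z)-3z/2$ obeys the equation
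\begin{equation}\label{kud}
A_z=\frac{486A^4-171A^2+9zA+5}{9(54A^3-9A+z)(2A+3z)}.
\end{equation}
R.N.~Garifullin \cite{G12,G16} treated in the same way the ODEs
\begin{equation}\label{fifth}
\mathcal K_x\pm\tfrac16\bigl(2u+xu_x-3t(uu_x+\varepsilon^2u_{xxx})\bigr)=0,
\end{equation}
which involve the dilatation symmetry instead of the Galilean one. For the lower sign, with $s=x/t^2$, he obtained the system
\begin{equation}\label{gar}
\begin{aligned}
A_s&=\frac{(2A-1)(-288A^3+192A^2+24sA-27A-4s+4B)}{(A+2s)L},\\
B_s&=\Bigl(36A+3s-54A^2-\frac92\Bigr)A_s+\frac{108A^3-108A^2-6sA+6B+27A+4s}{2(A+2s)},
\end{aligned}
\end{equation}
where $L=-576A^3+504A^2-126A+48sA+8B-12s+9$. The system for the upper sign follows by the change $s\to-s$.

B.I.~Suleimanov and A.M.~Shavlukov \cite{SS} found a first integral of (\ref{kud}) in terms of the Gauss function $F={}_2F_1$ and made two conjectures. The first says that (\ref{gar}) has two hypergeometric first integrals. The second says that ODEs integrable in a similar sense describe the asymptotics of symmetry solutions of evolution equations solvable by the inverse scattering method in general.

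S.~Opanasenko and E.V.~Ferapontov \cite{OF} then gave a parametric general solution of (\ref{kud}); another approach, due to Demina and Nechitailo, is reviewed in \cite{G26}. Very recently R.N.~Garifullin \cite{G26} linearized (\ref{gar}) and found two first integrals containing Gauss functions and the Appell function $F_1$ of two variables. These works deal with the particular reductions (\ref{pi2}) and (\ref{fifth}). They leave open the second conjecture, and also the question whether the Appell function is really needed.

We address both questions. Theorem~\ref{th1} proves the second conjecture for isomonodromic reductions of any rank. Theorem~\ref{th2} makes it explicit for KdV symmetries of every order, local or not; (\ref{kud}) and (\ref{gar}) are two members of the resulting family. Theorem~\ref{th3} determines the members that can be integrated by special functions of one variable. It shows in particular that the first conjecture is false if ``hypergeometric'' means ${}_2F_1$, or even ${}_pF_q$.

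\begin{remark}
Conservation of periods is well known in the averaging theory of string and isomonodromy equations, see I.M.~Krichever \cite{Kr}, S.P.~Novikov \cite{Nov}, K.~Takasaki \cite{Tak} and A.A.~Kapaev \cite{Kap}. The idea of using periods as coordinates comes from that theory. Period preserving flows with rational right-hand sides were constructed by P.G.~Grinevich and M.U.~Schmidt \cite{GS}, see also \cite{DS}. Our point is that along the lines of constant phase neither averaging nor periodicity is needed. This is why the equations are algebraic and why the periods integrate \emph{all} their solutions.
\end{remark}

\section{First integrals along the lines of constant phase}

Let $\mathbf t=(t_0,\dots,t_g)$ be the times of commuting flows, $t_0=x$, $t_1=t$, and let $\partial_j=\partial/\partial t_j$. An isomonodromic reduction is given by the equations
\begin{equation}\label{lax}
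\varepsilon\partial_jW-\varepsilon\partial_\lambda U_j=[U_j,W],\qquad j=0,\dots,g.
\end{equation}
Here $W$ and $U_j$ are $N\times N$ matrices, rational in $\lambda$, with poles of bounded order in a fixed finite set $\Sigma\ni\infty$. In \cite{SS} one has $g=1$, and only $x$ and $t$ occur.

A \emph{formal $g$-phase solution} consists of series $W=W^0+\dots$ and $U_j=U_j^0+\dots$ in integer or fractional powers of $\varepsilon$. Their coefficients are locally analytic in $\mathbf t$ and $\theta\in\mathbb C^g$, and (\ref{lax}) holds identically with $\partial_j$ replaced by $\partial_j+\varepsilon^{-1}\sum_a(\partial_jS_a)\partial_{\theta_a}$. The phases $S_a(\mathbf t)$ satisfy $dS_1\wedge\dots\wedge dS_g\wedge dt_g\ne0$. Thus there is a unique vector field
\[
D=\sum_jc_j\partial_j,\qquad c_g=1,\qquad DS_1=\dots=DS_g=0.
\]
Its trajectories are the lines of constant phase.

At the leading order, (\ref{lax}) shows that $P(\lambda,y)=\det(y-W^0)$ does not depend on $\theta$. The slow variables are $\mathbf t$ and the coefficients of $P$. We assume that $P$ is irreducible. Let $\Gamma$ be the compact Riemann surface of the curve $P=0$, and let $\Gamma^\circ$ be $\Gamma$ punctured at the points over $\Sigma$. At a puncture we use a local parameter $\zeta$ equal to a root of $\lambda-\alpha$, $\alpha\in\Sigma$, or of $1/\lambda$. We impose two conditions.
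\begin{itemize}
\item[(A)] At each puncture, $y\,d\lambda-d(\Theta_*+\sum_jt_j\Theta_j)$ has at most a simple pole, where $\Theta_*$ and $\Theta_j$ are fixed polynomials in $1/\zeta$ without constant terms.
\item[(B)] If $\sum_{j<g}k_j\Theta_j$ gives the principal parts at all punctures of a meromorphic function holomorphic on $\Gamma^\circ$, then all the constants $k_j$ vanish.
\end{itemize}
Condition (A) is the usual normalization of isomonodromic times \cite{JMU}. Condition (B) excludes trivial phases.

\begin{remark}
For $g=1$, condition (B) holds in the standard examples whenever $\Gamma$ has positive genus. For KdV, Boussinesq and the other Gelfand--Dickey equations, $\Theta_0$ is one simple pole, which no function on $\Gamma$ can have. For the nonlinear Schr\"odinger equation, $\Theta_0=\pm i\lambda$ at the two infinite points of a two-sheeted curve, while every function with at most simple poles there, and no others, is linear in $\lambda$. For the KdV hierarchy and a curve of genus $g$, condition (B) says that $1,3,\dots,2g-1$ are Weierstrass gaps at infinity.
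\end{remark}

By a \emph{family of spectral data} we mean a smooth irreducible algebraic variety $\mathcal M$ with an algebraic immersion into the space of pairs $(\mathbf t,P)$, over which the punctured curves form a smooth family satisfying (A) and (B). Take any set of formal solutions with the same $\Theta_*$ and $\Theta_j$. After we delete a nowhere dense subvariety and label the punctures and local parameters, the Zariski closure of their slow variables becomes a finite union of such families.

\begin{theorem}\label{th1}
Let the slow variables of formal solutions be Zariski dense in a family $\mathcal M$. Then along the lines of constant phase all these solutions obey one and the same system of ODEs, given by a rational vector field on $\mathcal M$. The periods
\begin{equation}\label{per}
\oint_\gamma y\,d\lambda,\qquad\gamma\in H_1(\Gamma^\circ,\mathbb Z),
\end{equation}
are first integrals of this system, and $\dim\mathcal M-1$ of them are functionally independent.
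\end{theorem}

\begin{proof}
Put $V=\sum c_jU_j$. In the corresponding combination of equations (\ref{lax}) the derivatives in $\theta$ cancel, and we get $\varepsilon(DW-\partial_\lambda V)=[V,W]$. Hence $[V^0,W^0]=0$, and $\tr W^k(DW-\partial_\lambda V)=0$ for all $k\ge0$.

For generic $\lambda$ the spectrum of $W^0$ is simple. Therefore the projector $\mathsf P$ corresponding to an eigenvalue $y$ is a polynomial in $W^0$, and $V^0\mathsf P=\beta\mathsf P$, where $\beta$ is a meromorphic function on $\Gamma$. The leading order of the trace identities gives $\tr\mathsf P\,DW^0=\tr\mathsf P\,\partial_\lambda V^0$. By the formula for the variation of an eigenvalue, this means that
\begin{equation}\label{key}
Dy=\partial_\lambda\beta .
\end{equation}
So $Dy\,d\lambda$ is exact, and $D$ annihilates the periods.

Now let $\delta$ be any tangent vector to $\mathcal M$, and let $\delta y$ be the derivative at fixed $\lambda$. The differential $\delta y\,d\lambda$ is holomorphic on $\Gamma^\circ$. Indeed, it equals $\tilde\delta y\,d\lambda-\tilde\delta\lambda\,dy$, where $\tilde\delta$ is the derivative at a fixed value of a local coordinate on the curves of the family. The vector $\delta$ annihilates all periods if and only if $\delta y\,d\lambda=d\beta$ for a meromorphic function $\beta$. By (A), the principal parts of $\beta$ are then $\sum\delta t_j\,\Theta_j$.

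Suppose in addition that $\delta t_g=0$. Then (B) gives $\delta\mathbf t=0$, so $\beta$ has no poles and $\delta y=0$. Hence $\delta P=0$ and $\delta=0$. Thus the kernel of the differential of the period map has dimension at most one, and $\delta t_g\neq0$ for its non-zero vectors.

Functions and differentials with poles of sufficiently large bounded order at the punctures form algebraic vector bundles over $\mathcal M$. So the equation $\delta y\,d\lambda=d\beta$ is a linear system for $\delta$ and $\beta$ with rational coefficients on $\mathcal M$. By (\ref{key}), it has a solution with $\delta\ne0$ on a Zariski dense set, and therefore at a generic point. The kernel is thus spanned by a unique rational vector field with $\delta t_g=1$. This field coincides with $D$ on the formal solutions, and the period map has rank $\dim\mathcal M-1$.
\end{proof}

\begin{remark}
The periods (\ref{per}) satisfy linear Picard--Fuchs equations. For $N=2$ they are linear combinations of integrals $\oint\prod_i(\lambda-a_i)^{k_i/2}d\lambda$ with integer $k_i$, that is, of Lauricella hypergeometric functions.
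\end{remark}

\section{Symmetry solutions of Korteweg--de Vries equation}

For a function $a(x,t,\lambda)$ put
\[
\mathcal N[a]=\begin{pmatrix}-\frac12\varepsilon a_x&a\\[2pt]\frac16(\lambda-u)a-\frac12\varepsilon^2a_{xx}&\frac12\varepsilon a_x\end{pmatrix}.
\]
Equation (\ref{kdv}) is the zero curvature condition for $U_0=\mathcal N[1]$ and $U_1=\mathcal N[-(2\lambda+u)/3]$. The stationary equations of its non-autonomous symmetries have the form (\ref{lax}) with $W=\mathcal N[b/p]$, see \cite{AK}. Here $b$ is a polynomial in $\lambda$ of degree at least $d$, and
\[
p=(\lambda-\alpha_1)\cdots(\lambda-\alpha_d)
\]
has constant zeros. In this section and the next we assume the zeros to be distinct. Local symmetries correspond to $d\le1$.

Consider the branch $\sqrt{-6\det W}\sim\lambda^{1/2}b/p$ at infinity. Since $\partial_j\det W=-\tr(W\partial_\lambda U_j)$, its derivatives in $x$ and $t$ equal $\frac12\lambda^{-1/2}$ and $-\lambda^{1/2}$ up to $O(\lambda^{-3/2})$. After a shift of $x$ and $t$ we therefore have
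\begin{equation}\label{norm}
\sqrt{-6\det W}=Y-t\lambda^{1/2}+\tfrac12x\lambda^{-1/2}+O(\lambda^{-3/2}),\qquad Y=\sum_{k=1}^n\kappa_k\lambda^{k+1/2},
\end{equation}
with constant $\kappa_k$. We regard (\ref{norm}) as a part of the reduction; it gives condition (A). We take $\kappa_n\neq0$ unless $Y=0$, and we exclude the empty case $Y=0$, $d=0$.

For local symmetries these equations are explicit. Let $G=\lambda^{-1/2}(1+G_1\lambda^{-1}+\dots)$ solve $-6\det\mathcal N[G]=1$, so that
\[
G_1=\tfrac12u,\qquad G_2=\tfrac38u^2+\tfrac34\varepsilon^2u_{xx},\qquad G_3=\tfrac98\mathcal K .
\]
Then $b=[pG(Y-t\lambda^{1/2}+\frac12x\lambda^{-1/2})]_+$, where $[\,\cdot\,]_+$ is the polynomial part at infinity. For $p=1$ and $p=\lambda$ the ODEs are, respectively,
\[
\sum\kappa_kG_{k+1}-tG_1+\tfrac12x=0,\qquad
\sum\kappa_k(G_{k+2})_x-t(G_2)_x+\tfrac14(2u+xu_x)=0.
\]
The first is the first Painlev\'e hierarchy, and it becomes (\ref{pi2}) for $Y=\frac85\lambda^{5/2}$. The second becomes (\ref{fifth}) for $Y=\pm\frac43\lambda^{3/2}$.

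Take a formal one-phase solution $u=u^0+\dots$. Write $D=\partial_t-A\partial_x$, where $A=S_t/S_x$, and denote $D$ by a dot. For $V=U_1-AU_0$ we have $-\det V^0=\frac2{27}Q$, where
\[
Q=(\lambda-r_1)(\lambda-r_2)(\lambda-r_3)=\lambda^3+3A\lambda^2+q_1\lambda+q_0 .
\]
Putting $\lambda=-(u^0+3A)/2$ gives the equation of the elliptic profile, $(S_xu^0_\theta)^2=\frac83Q\bigl(-(u^0+3A)/2\bigr)$.

We call the solution \emph{non-degenerate} if the numbers $r_i$ and $\alpha_j$ are all distinct. Then $V^0$ vanishes for no $\lambda$. Hence the traceless polynomial matrix $pW^0$, which commutes with $V^0$, is a polynomial multiple of it. Writing $W^0=-\frac32HV^0$ and using (\ref{norm}), we obtain
\begin{equation}\label{H}
\sqrt6\,y=H\sqrt Q,\qquad\sqrt6\,\beta=-\tfrac23\sqrt Q,\qquad
H=\bigl[Y/\sqrt Q\,\bigr]_++\sum_{j=1}^d\frac{\nu_j}{\lambda-\alpha_j}.
\end{equation}
Since $H^2Q$ does not depend on $\theta$, neither do $Q$ and $H$. We take $r_i$ and $\nu_j$ as the slow variables. By (\ref{norm}), $x$ and $t$ are polynomials in them.

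\begin{theorem}\label{th2}
Along the lines of constant phase of a non-degenerate formal one-phase solution,
\begin{equation}\label{sys}
\dot r_i=\frac{2}{3H(r_i)},\qquad\dot\nu_j=\frac{\nu_j}2\sum_{i=1}^3\frac{\dot r_i}{\alpha_j-r_i}.
\end{equation}
This system of order $d+3$ has the $d+2$ functionally independent first integrals
\[
\rho_j=\nu_j\sqrt{Q(\alpha_j)},\qquad I_1=\mathcal I(r_1,r_2,r_3),\qquad I_2=\mathcal I(r_3,r_2,r_1).
\]
Here, with $m=(r_2-r_1)/(r_3-r_1)$ and $[Y/\sqrt Q\,]_+=\sum_kH_k(\lambda-r_1)^k$,
\begin{equation}\label{I}
\begin{aligned}
\mathcal I(r_1,r_2,r_3)=(r_2-r_1)^2\sqrt{r_3-r_1}\,\biggl[&\sum_kH_k(r_2-r_1)^k\frac{(3/2)_k}{(3)_k}F\Bigl(-\frac12,k+\frac32;k+3;m\Bigr)\\
&+\sum_{j=1}^d\frac{\nu_j}{r_1-\alpha_j}F_1\Bigl(\frac32;-\frac12,1;3;m,\frac{r_2-r_1}{\alpha_j-r_1}\Bigr)\biggr].
\end{aligned}
\end{equation}
\end{theorem}

\begin{proof}
By (\ref{H}), identity (\ref{key}) reads $(H\sqrt Q)^{\textstyle\cdot}=-\frac23\partial_\lambda\sqrt Q$, or
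\begin{equation}\label{delta}
\dot H+\frac{H\dot Q}{2Q}+\frac{Q_\lambda}{3Q}=0 .
\end{equation}
The left-hand side is rational in $\lambda$, with at most simple poles at $r_i$ and $\alpha_j$. The vanishing of its residues is exactly (\ref{sys}). Conversely, for any solution of (\ref{sys}) the left-hand side has no finite poles. It is $O(1/\lambda)$, because $H\sqrt Q=Y+O(\lambda^{1/2})$, and so it vanishes.

Thus all periods of $\Omega=H\sqrt Q\,d\lambda$ on the punctured curve $w^2=Q$ are first integrals. They are generated by the residues $\pm\rho_j$ and by the integrals around $[r_1,r_2]$ and $[r_2,r_3]$. The substitution $\lambda=r_1+(r_2-r_1)\tau$ gives
\[
\int_{r_1}^{r_2}\Omega=(r_2-r_1)^2\sqrt{r_3-r_1}\int_0^1H\sqrt{\tau(1-\tau)(1-m\tau)}\,d\tau=\frac\pi8\,\mathcal I(r_1,r_2,r_3)
\]
by Euler's integral representations of $F$ and $F_1$. The other integral is obtained by interchanging $r_1$ and $r_3$.

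Let a tangent vector $\delta$ annihilate $\rho_j$, $I_1$ and $I_2$. Then $\delta\Omega$ is the differential of a function whose only pole is at infinity and has order at most three. Such a function is a combination of $1$, $\lambda$ and $\sqrt Q$. Since $\delta\Omega$ changes sign with $\sqrt Q$, it is a constant multiple of $d\sqrt Q$. Comparing residues as above, we see that $\delta$ is proportional to the vector field (\ref{sys}). This proves the independence.
\end{proof}

We pass to large times. Let $Y=\kappa\lambda^{n+1/2}$, $\kappa\ne0$, and let $p=1$ or $p=\lambda$. The dilatation $(\lambda,u,t,x)\to(\ell\lambda,\ell u,\ell^nt,\ell^{n+1}x)$ only rescales $\varepsilon$. It turns an expansion in negative powers of $t$,
\[
u=t^{1/n}(v_0(z,\Phi)+\dots),\qquad z=xt^{-1-1/n},\qquad\Phi=t^{1+3/(2n)}f(z)+f_0(z),
\]
into a formal one-phase solution with $S=t^{1+3/(2n)}f(z)$. For a slow variable of the form $t^{k/n}a(z)$, the dot derivative at $t=1$ equals
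\begin{equation}\label{dot}
\frac kn\,a-\Bigl(A+\frac{n+1}n z\Bigr)a_z .
\end{equation}
So (\ref{sys}) reduces to a system of order $d+1$ in $z$. The dilatation multiplies each of $I_1$, $I_2$, $\rho_1$ by $\ell^{n+3/2}$, and we get the following statement.

\begin{corollary}\label{cor1}
For every $n$, the reduced first order equation for $p=1$ has the first integral $I_1/I_2$, which contains only Gauss and algebraic functions. The reduced second order system for $p=\lambda$ has the independent first integrals $I_1/\rho_1$ and $I_2/\rho_1$.
\end{corollary}

Let us check that (\ref{kud}) and (\ref{gar}) are among these equations. At a simple zero $\mu$ of $H$, identity (\ref{delta}) gives $H_\lambda(\mu)\dot\mu=Q_\lambda(\mu)/(3Q(\mu))$.

For $p=1$ and $Y=\frac85\lambda^{5/2}$, formulae (\ref{norm}) and (\ref{H}) yield
\[
H=\tfrac85(\lambda-\mu),\quad\mu=\tfrac32A,\quad4q_1=27A^2-5t,\quad4q_0=54A^3-15At+\tfrac52x .
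\]
At $t=1$ we have $Q(\mu)=\frac58(54A^3-9A+z)$ and $Q_\lambda(\mu)=\frac54(18A^2-1)$. Hence
\[
\dot A=\frac{5(18A^2-1)}{18(54A^3-9A+z)}.
\]
By (\ref{dot}), $(2A+3z)A_z=A-2\dot A$, which is (\ref{kud}).

For $p=\lambda$ and $Y=-\frac43\lambda^{3/2}$ we get
\[
H=-\tfrac43(1-\mu/\lambda),\qquad\mu=\tfrac34(2A-t),\qquad4q_1=27A^2-9At-3x,
\]
and we define $B$ by $4q_0=27A^3-\frac{27}2A^2t-\frac92Ax-\frac32B$. At $t=1$ we have $Q(\mu)=-\frac3{64}L$ and $Q_\lambda(\mu)=\frac3{16}(120A^2-72A+9-4s)$. After multiplying (\ref{delta}) by $\lambda Q$, the coefficient of $\lambda$ gives $\dot q_0=(2\dot\mu+\frac12)q_1+\mu\dot q_1$. Therefore
\begin{align*}
\dot A&=\frac12+\frac{(2A-1)(120A^2-72A+9-4s)}{2L},\\
\dot B&=\Bigl(36A+3s-54A^2-\frac92\Bigr)\dot A+18A^2-9A-2s .
\end{align*}
By (\ref{dot}), $\dot A=A-(A+2s)A_s$ and $\dot B=3B-(A+2s)B_s$, and we arrive at (\ref{gar}). In these two cases Corollary~\ref{cor1} recovers the results of \cite{SS} and \cite{G26}.

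\section{When functions of one variable suffice}

Formula (\ref{I}) contains functions of two variables as soon as $d\ge1$. Any function of first integrals is again a first integral, so a better choice might be simpler. We show that, with one elementary exception, it is not.

We say that an analytic germ $J$ of variables $\mathbf w$ is \emph{of one-variable type} if $J=h_1$, where the germs $h_1,\dots,h_l$ solve a system
\begin{equation}\label{impl}
\mathcal P_i\bigl(\mathbf w,h_1,\dots,h_l,\Psi_1(h_1),\dots,\Psi_l(h_l)\bigr)=0,\qquad i=1,\dots,l,
\end{equation}
with non-zero Jacobian in $h_1,\dots,h_l$. Here the $\mathcal P_i$ are polynomials, and each $\Psi_k$ is a fundamental matrix, near a regular point, of a linear system $\Psi_k'=\mathsf L_k(h)\Psi_k$ with rational coefficients. This class contains all finite superpositions of algebraic functions, exponentials, logarithms, ${}_pF_q$, Heun functions and their inverses.

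\begin{theorem}\label{th3}
If $d=0$, or if $d=1$ and $Y=0$, system (\ref{sys}) has a complete set of first integrals of one-variable type. In all other cases, every first integral of one-variable type is locally a function of the algebraic integrals $\rho_1,\dots,\rho_d$.
\end{theorem}

\begin{corollary}\label{cor2}
For $p=\lambda$ and every $n$, the reduced system of Corollary~\ref{cor1} has no non-constant first integral of one-variable type. In particular, this holds for (\ref{gar}).
\end{corollary}

Indeed, such an integral is a dilatation invariant first integral of (\ref{sys}), and a dilatation invariant function of $\rho_1$ is constant.

The first assertion of the theorem is immediate. For $d=0$ it follows from (\ref{I}). For $d=1$ and $Y=0$ we have $\dot r_i=2(r_i-\alpha_1)/(3\nu_1)$, so $\rho_1$ and the ratios of the differences $r_i-\alpha_1$ are first integrals. From now on we exclude these cases.

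\begin{lemma}\label{l1}
The derivative $\dot m$ does not vanish identically.
\end{lemma}

\begin{proof}
By (\ref{sys}), $\dot m$ is $\frac23m(r_2-r_3)$ times the second divided difference of $1/H$ at $r_1,r_2,r_3$. If it vanished identically, letting all $r_i$ tend to $r$ would give $2H_\lambda(r)^2=H(r)H_{\lambda\lambda}(r)$ for all $r$ and $\nu_j$. So it is enough to find values with $H(r)=0\ne H_\lambda(r)$.

If $Y=0$, take $H=(\lambda-\alpha_1)^{-1}+(\lambda-\alpha_2)^{-1}$ and $r=(\alpha_1+\alpha_2)/2$. If $Y\neq0$, put $H_+=[Y(\lambda-r)^{-3/2}]_+$, $\nu_1=-(r-\alpha_1)H_+(r)$, and $\nu_j=0$ for $j>1$. Then $H(r)=0$ and $H_\lambda(r)=(H_+)_\lambda(r)+H_+(r)/(r-\alpha_1)$. The part of $H_+$ of highest degree in $(\lambda,r)$ is $\kappa_n$ times a polynomial with positive coefficients. Hence $H_\lambda(r)\ne0$ for large $r$.
\end{proof}

Let $J$ be a first integral of one-variable type. Choose a generic point of its domain, where $\dot m\neq0$ and $\sum\nu_j\ne0$. Let $Z$ be a small piece of the level set of $\rho_1,\dots,\rho_d$ through this point. We have to prove that $J$ is constant on $Z$. Both $(r_1,r_2,r_3)$ and $(m,I_1,I_2)$ are coordinates on $Z$. Let $K$ be the field of functions on $Z$ generated by $r_i$, $\nu_j$ and $\sqrt{r_3-r_1}$. It is a finite extension of $\mathbb C(r_1,r_2,r_3)$.

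Let $\Pi(m)$ be the period matrix of the curve $w^2=\tau(1-\tau)(1-m\tau)$, whose rows correspond to $d\tau/w$ and $m\tau\,d\tau/w$. We use the following classical facts. The matrix satisfies $\Pi'=\mathsf L_0(m)\Pi$ with rational $\mathsf L_0$, and $\det\Pi$ is a non-zero constant by Legendre's relation. Its monodromy is Zariski dense in $SL_2$, so $\mathbb C(m,\Pi)$ has transcendence degree three over $\mathbb C(m)$.

On $Z$ the differentials $\partial\Omega/\partial r_i$ have no residues. Modulo exact differentials they are therefore combinations of $d\tau/w$ and $m\tau\,d\tau/w$ over $K$. After rescaling the columns of $\Pi$ by constants, the row $I=(I_1,I_2)$ satisfies
\begin{equation}\label{dI}
dI=\xi\,\Pi,
\end{equation}
where $\xi$ is a row of two forms in $dr_1,dr_2,dr_3$ with coefficients in $K$.

\begin{lemma}\label{l2}
{\rm(a)} Let $\mathcal B$ be a field of meromorphic functions on $Z$ annihilated by a vector field that does not annihilate $m$. Then $\Pi$ is not algebraic over $\mathcal B(m)$.

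{\rm(b)} Let $E$ be a field of meromorphic functions of $m$ alone. Then $I$ is not algebraic over the compositum $KE$.
\end{lemma}

\begin{proof}
(a) Otherwise, restriction to a generic trajectory of the vector field would make $\Pi$ algebraic over $\mathbb C(m)$.

(b) Otherwise $I$ would be algebraic in $\varsigma$ on a generic line $r_i=r_i^0+\varsigma$, since $m$ is constant there. The periods of $d\varphi=d\lambda/\sqrt Q$ are constant on this line too. Normalize $\varphi(\infty)=0$ and apply Riemann's bilinear relation to $d\varphi$ and $\Omega$. It shows that $\sum_j\rho_j\varphi(\alpha_j)$ is a linear combination, with constant coefficients, of $1$, $I_1$, $I_2$ and $\operatorname{res}_\infty\varphi\,\Omega$. This residue is a polynomial in $r_i$ and $\nu_j$, so the sum would be algebraic in $\varsigma$. But its differential is
\[
-\sum_j\frac{\rho_j\,d\varsigma}{\sqrt{\prod_i(\alpha_j-r_i^0-\varsigma)}}=-\Bigl(\sum_j\nu_j\Bigr)d\varsigma .
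\]
This is a non-zero differential of the first kind on the compact Riemann surface of these radicals, and its integral is not algebraic.
\end{proof}

\begin{remark}
In Step 1 below we extract a constant Lie algebra from connection forms. This device is taken from the proof of the Ax--Schanuel theorem by D.~Bl\'azquez-Sanz, G.~Casale, J.~Freitag and J.~Nagloo \cite{BCFN}, and it goes back to J.~Ax \cite{Ax}.
\end{remark}

\begin{proof}[End of the proof of Theorem~\ref{th3}]
Let $\mathcal F_0$ be the field of functions on $Z$ generated by $K$ and by all $h_k$ and the entries of $\Pi$ and $\Psi_k(h_k)$. Put $\mathcal F=\mathcal F_0(I_1,I_2)$. By (\ref{impl}) and (\ref{dI}), the commuting vector fields $\delta_0=\partial/\partial m$, $\delta_1=\partial/\partial I_1$, $\delta_2=\partial/\partial I_2$ act on $\mathcal F$. Put
\[
C=\{a\in\mathcal F:\delta_0a=0\},\qquad E=\{a\in\mathcal F:\delta_1a=\delta_2a=0\}.
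\]
Then $J\in\mathcal F_0\cap C$.

We use two standard facts. An element of $\mathcal F$ annihilated by all derivations that vanish on a subfield is algebraic over this subfield. A subspace of $\mathcal F^N$ stable under $\delta_0,\delta_1,\delta_2$ is spanned by constant vectors, as its reduced echelon basis shows.

\emph{Step 1: a Lie algebra.} For a $\mathbb C$-linear derivation $\gamma$ of $\mathcal F$ define
\begin{gather*}
\chi(\gamma)=\Pi^{-1}(\gamma\Pi-\mathsf L_0\Pi\,\gamma m),\qquad
\sigma(\gamma)=\gamma I-\xi(\gamma)\Pi-I\chi(\gamma),\\
\vartheta_0(\gamma)=\begin{pmatrix}\chi(\gamma)&0\\\sigma(\gamma)&0\end{pmatrix},\qquad
\vartheta_k(\gamma)=\Psi_k^{-1}(\gamma\Psi_k-\mathsf L_k\Psi_k\,\gamma h_k),\quad k=1,\dots,l.
\end{gather*}
Here $\xi(\gamma)$ is obtained by replacing $dr_i$ with $\gamma r_i$. Each $\vartheta_k$ has the form $\Psi^{-1}(\gamma\Psi-\mathcal A(\gamma)\Psi)$, where $d\mathcal A=\mathcal A\wedge\mathcal A$. For $k=0$ one takes
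\[
\Psi=\begin{pmatrix}\Pi&0\\I&1\end{pmatrix},\qquad
\mathcal A=\begin{pmatrix}\mathsf L_0\,dm&0\\\xi&0\end{pmatrix},
\]
and flatness follows from $d\Psi=\mathcal A\Psi$ on $Z$. Therefore $\vartheta=(\vartheta_0,\dots,\vartheta_l)$ satisfies the Maurer--Cartan equation
\begin{equation}\label{mc}
\vartheta([\gamma,\gamma'])=\gamma\vartheta(\gamma')-\gamma'\vartheta(\gamma)+[\vartheta(\gamma),\vartheta(\gamma')].
\end{equation}
Applying $\gamma$ to (\ref{impl}) and using the Jacobian condition, we see that
\begin{equation}\label{ker}
\gamma|_K=0,\quad\chi(\gamma)=0,\quad\vartheta_k(\gamma)=0\ \ (k\ge1)\quad\Longrightarrow\quad\gamma|_{\mathcal F_0}=0,\quad\gamma I=\sigma(\gamma).
\end{equation}
Clearly $\vartheta(\delta_i)=0$, and every derivation agrees on $K$ with an $\mathcal F$-linear combination of the $\delta_i$. So by (\ref{ker}) the $\delta_i$ span the kernel of $\vartheta$. Hence $\vartheta$ is injective on the complementary space $\mathcal D$ of derivations annihilating $m$, $I_1$ and $I_2$.

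We have $[\delta_i,\mathcal D]\subset\mathcal D$, and $\vartheta([\delta_i,\gamma])=\delta_i\vartheta(\gamma)$ by (\ref{mc}). Thus the image of $\vartheta$ is $\mathcal F\otimes\mathfrak g$, where $\mathfrak g$ is a space of tuples $X=(X_0,\dots,X_l)$ of constant matrices. Let $\hat X\in\mathcal D$ be the preimage of $X\in\mathfrak g$. By (\ref{mc}), $\mathfrak g$ is a Lie algebra, the map $X\mapsto\hat X$ preserves brackets, and $[\delta_i,\hat X]=0$.

The component $\chi$ is a homomorphism $\mathfrak g\to\mathfrak{sl}_2$. It is surjective, since the three independent derivations of $\mathbb C(m,\Pi)$ over $\mathbb C(m)$ extend to $\mathcal F$. Consequently $\chi$ maps each ideal of $\mathfrak g$ either to zero or onto $\mathfrak{sl}_2$.

Let $\mathcal B$ be $C$ or $E$. It is stable under all $\delta_i$ and $\hat X$. Hence $\mathfrak g_{\mathcal B}=\{X:\hat X|_{\mathcal B}=0\}$ is an ideal. By the same argument as above, $\vartheta$ maps the derivations in $\mathcal D$ that vanish on $\mathcal B$ onto $\mathcal F\otimes\mathfrak g_{\mathcal B}$.

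\emph{Step 2: two ideals that map onto $\mathfrak{sl}_2$.} Suppose that $\chi(\mathfrak g_C)=0$. A derivation $\gamma$ vanishing on $C(m)$ lies in $\mathcal D$, so $\chi(\gamma)=0$ and $\gamma\Pi=0$. Then $\Pi$ is algebraic over $C(m)$, contrary to Lemma~\ref{l2}(a). Thus $\chi(\mathfrak g_C)=\mathfrak{sl}_2$.

For each $k\geq1$ with $h_k\notin E$, consider the ideal $\mathfrak k_k=\{X:X_k=0\}$. Suppose that $\chi(\mathfrak k_k)=0$. Then $\vartheta_k(\gamma)=0$ implies $\chi(\gamma)=0$. So every derivation vanishing on $\mathbb C(h_k,\Psi_k(h_k),m)$ annihilates $\Pi$. Since $dh_k\wedge dm\not\equiv0$, this again contradicts Lemma~\ref{l2}(a). Thus $\chi(\mathfrak k_k)=\mathfrak{sl}_2$.

Let $\mathfrak k$ be the intersection of these ideals, or $\mathfrak g$ if there are none. The commutator of two ideals lies in their intersection, and $[\mathfrak{sl}_2,\mathfrak{sl}_2]=\mathfrak{sl}_2$. Hence $\chi(\mathfrak k)=\mathfrak{sl}_2$.

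\emph{Step 3: translations.} Let $\mathfrak e\cong\mathbb C^2$ be the space of constant tuples in which only the row $\sigma$ may be non-zero. We claim that $\mathfrak e\subset\mathfrak g$.

The elements of $\mathfrak g_E$ have $\chi=0$, and they have $X_k=0$ whenever $h_k\in E$. Suppose that $\sigma(\mathfrak g_E)=0$ as well. If $\gamma$ vanishes on $KE$, then $\gamma-(\gamma I_1)\delta_1-(\gamma I_2)\delta_2$ lies in $\mathcal D$ and vanishes on $E$. Hence $\gamma I=\sigma(\gamma)=0$, contrary to Lemma~\ref{l2}(b). So there is $X'\in\mathfrak g_E$ with $\sigma(X')\ne0$.

For $X\in\mathfrak k$, the commutator $[X,X']$ lies in $\mathfrak k\cap\mathfrak g_E\subset\mathfrak e$, and its row is $-\sigma(X')\chi(X)$. As $\chi(X)$ runs over $\mathfrak{sl}_2$, these rows fill $\mathbb C^2$. This proves the claim.

\emph{Step 4.} Since $\chi(\mathfrak g_C)=\mathfrak{sl}_2$, we have $\mathfrak e=[\mathfrak g_C,\mathfrak e]\subset\mathfrak g_C$. Let $X\in\mathfrak e$ have the $i$-th unit row, $i=1,2$. Subtract from $\hat X$ the combination of $\delta_0,\delta_1,\delta_2$ that agrees with it on $K$, and call the result $\gamma$. By (\ref{ker}), $\gamma$ vanishes on $\mathcal F_0$ and $\gamma I$ is the $i$-th unit row. Hence $\gamma-\delta_i\in\mathcal D$, and so $\hat X=\gamma-\delta_i$. As $J\in\mathcal F_0\cap C$, we get $0=\hat XJ=-\delta_iJ$. Together with $\delta_0J=0$, this shows that $J$ is constant on $Z$.
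\end{proof}

\section{Conclusion}

The integrability of the Kudashev equation is a case of identity (\ref{key}), which holds for isomonodromic reductions of any rank. The appearance of Gauss functions is a special feature of the Galilean symmetry. Once the dilatation is combined with a higher flow, the differential $y\,d\lambda$ acquires residues, and hypergeometric functions of one variable no longer suffice.

Our results concern the equations for the slow variables of formal solutions. We do not prove that a given trajectory of these equations is realized by the asymptotics of a true solution. The conjecture of \cite{SS} also mentions general invariant manifolds; Theorem~\ref{th1} covers those that have a representation (\ref{lax}), and for $g$ phases it uses $g+1$ commuting flows. We expect that Theorem~\ref{th3} extends to spectral curves of higher genus, where functions of one variable should be insufficient even for the first Painlev\'e hierarchy.

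\end{document}
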